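\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sg}{\mathcal S}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{A Sharp Convergence Criterion for Monotone Systems with Positive Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}

We determine the cones for which strong monotonicity can be dropped from the convergence theorem of Angeli and Sontag on translation-invariant systems. For semiflows on convex state spaces with interior, the only obstruction is a positive projection onto a three-dimensional circular cone containing the direction of translation. No smoothness is needed, and the same criterion decides asymptotic periodicity in discrete time. For arbitrary cones and state spaces, solutions bounded modulo translation are asymptotically quasi-periodic. As an application, we remove strict convexity from a theorem of Lemmens and van Gaans on nonexpansive maps.

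\section{Introduction and Motivations}

A closed convex pointed cone $K\subset\R^n$ orders the space by $x\preceq y\iff y-x\in K$. A dynamical system $\varphi_t$ is \emph{monotone} if it preserves this order. It is \emph{strongly monotone} if $x\preceq y$, $x\ne y$ implies $\varphi_t(y)-\varphi_t(x)\in\inter K$ for $t>0$. Angeli and Sontag \cite{AS} studied differential equations that also satisfy
\begin{equation}\label{inv}
\varphi_t(\xi+\lambda v)=\varphi_t(\xi)+\lambda v\qquad(\lambda\in\R)
\end{equation}
for some $v\in\inter K$. They proved that, under strong monotonicity, every solution bounded modulo $v$ converges modulo $v$. The word ``strong'' cannot simply be deleted: rotation about the axis of a circular cone is monotone and satisfies \eqref{inv}. We show that this is essentially the only counterexample.

Hu and Jiang \cite{HJ1,HJ2} and Liu and Wang \cite{LW} carried the theory to time-dependent systems and to more general group actions. The results closest to ours concern nonexpansive dynamics, to which monotone systems satisfying \eqref{inv} belong (compare \cite{CT}). For \emph{polyhedral} norms, bounded orbits of nonexpansive maps are asymptotically periodic, by work going back to Weller; see \cite{LN}, and \cite{JCB} for differential equations. Lyubich \cite{Ly} showed that all \emph{linear} contractions of a finite-dimensional normed space have asymptotically periodic orbits exactly when there is no $1$-complemented Euclidean plane. Lemmens and van Gaans \cite{LvG} extended this to nonlinear maps for \emph{strictly convex} norms. Duvall and Sontag \cite{DS} proved that limit sets of nonexpansive $C^1$ flows are tori when the norm is strictly convex, and they settled convergence for all norms in the plane.

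Strict convexity makes the attractor convex and the dynamics on it affine. It is unavailable here, since for $n\ge2$ the norm defined by $K$ and $v$ is never strictly convex. In general the attractor is only a Lipschitz retract, and we study it by a variational argument. We obtain a necessary and sufficient condition on $(K,v)$ for convergence, a velocity bound of order $1/t$ whose constant depends only on $(K,v)$, and a description of the limit sets for every cone.

Section~\ref{main} contains the statements and proofs. Section~\ref{app} applies them to normed spaces. The last section treats the dual case of a conserved quantity and says what remains open.

\section{Main Result}\label{main}

Fix $K$ and $v\in\inter K$. The state space is a nonempty closed set $X\subset\R^n$ with $X+\R v=X$. A map $X\to X$ is \emph{admissible} if it is monotone and commutes with translations along $v$. An \emph{admissible semiflow} is a family of admissible maps with $\varphi_0=\mathrm{id}$ and $\varphi_{t+s}=\varphi_t\varphi_s$, such that $t\mapsto\varphi_t(\xi)$ is continuous for $t>0$. An instantaneous initial transient is thus allowed. The main example is a forward complete monotone system
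\begin{equation}\label{ode}
\dot x=f(x),\qquad f\text{ locally Lipschitz},\quad f(x+\lambda v)=f(x).
\end{equation}
A solution is \emph{bounded modulo $v$} if its image in $\R^n/\R v$ is bounded for $t\ge1$.

\medskip\noindent\textbf{Definition.}
A \emph{circular retract} of $(K,v)$ is a linear projection $P$ with $P(K)\subset K$, whose range $E$ is three-dimensional, contains $v$, and meets $K$ in a cone linearly isomorphic to $\{(a,z)\in\R\times\C:a\ge|z|\}$.

\medskip\noindent\textbf{Remark.}
Polyhedral cones have no circular retract. For $n=3$, only the circular cone has one. Further examples are given in Section~\ref{app}.

\medskip
The first theorem makes no further assumption on $K$ or $X$. Its last sentence contains the theorem of \cite{AS}.

\begin{theorem}\label{T1}
Suppose that an admissible semiflow has a solution bounded modulo $v$. Then there is $r\in\R$ such that, for every $\xi\in X$,
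\[
\varphi_t(\xi)-rtv-q(t\omega)\to0\qquad(t\to\infty),
\]
where $m\ge0$, $q:\R^m/\mathbb Z^m\to X$ is a continuous injection, and $\omega\in\R^m$ has rationally independent entries. Here $m,q,\omega$ may depend on $\xi$. Under strong monotonicity, $m=0$ and the limit is unique modulo $v$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T2}
The following are equivalent.
\begin{enumerate}
\item[(a)] $(K,v)$ has no circular retract.
\item[(b)] For every admissible semiflow on a convex $X$ with nonempty interior, if one solution is bounded modulo $v$, then there is $r\in\R$ such that $\varphi_t(\xi)-rtv$ converges for every $\xi$.
\item[(c)] For every admissible map $F$ on such an $X$, if one orbit is bounded modulo $v$, then there is $r\in\R$ such that every orbit of $F-rv$ converges to a periodic orbit.
\end{enumerate}
When these hold, there is a constant $c=c(K,v)$ such that every solution, bounded or not, of every system \eqref{ode} on $X=\R^n$ satisfies
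\begin{equation}\label{rate}
|f(\varphi_t(\xi))-rv|\le\frac ct\,|\varphi_t(\xi)-\xi-rtv|\qquad(t>0,\ r\in\R).
\end{equation}
\end{theorem}

For differentiable vector fields there is also a test that applies to every cone.

\begin{theorem}\label{T3}
Let $X$ be convex with nonempty interior, and let $f$ in \eqref{ode} be differentiable. If some solution is bounded but not convergent modulo $v$, then there is $p\in X$ such that $f(p)\in\R v$ and $Df(p)$ has a nonzero purely imaginary eigenvalue. Consequently, for given $(K,v)$, convergence modulo $v$ holds for all such systems if and only if it holds for the linear ones on $\R^n$.
\end{theorem}

The proofs use a slightly more general language. A \emph{gauge} is a sublinear function $V:\R^n\to\R$ for which $\|x\|:=\max\{V(x),V(-x)\}$ is a norm. A map $F$ is \emph{$V$-nonexpansive} if $V(Fx-Fy)\le V(x-y)$; it is then nonexpansive for $\|\cdot\|$. The linear $V$-nonexpansive maps form a compact convex semigroup $\LL_V$. We call $V$ \emph{rigid} if, for all $A\in\LL_V$, every eigenvalue of modulus one is a root of unity.

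The gauge of $(K,v)$, used in \cite{AS}, is $V(x)=\min\{\alpha:x\preceq\alpha v\}$. Admissible maps are $V$-nonexpansive, because $x\preceq y+V(x-y)v$. Testing on $-K$ and on $\pm v$ shows that $\LL_V=\{A:AK\subset K,\ Av=v\}$. The next lemma is an ordered version of Lyubich's theorem.

\begin{lemma}\label{circ}
The gauge of $(K,v)$ is rigid if and only if there is no circular retract.
\end{lemma}

\begin{proof}
Let $P$ be a circular retract. The automorphisms of the circular cone are transitive on its interior, so we may choose coordinates on $E$ with $v=(1,0)$. Then
\begin{equation}\label{rot}
A_t:=\big((a,z)\mapsto(a,e^{it}z)\big)\circ P
\end{equation}
belongs to $\LL_V$ and has the eigenvalue $e^{it}$.

Conversely, let $A\in\LL_V$ have an eigenvalue of modulus one that is not a root of unity. Since $A$ is power bounded, the limit points of its powers form an infinite compact abelian matrix group, whose identity is the peripheral spectral projection. This group contains a circle group $T_\theta\in\LL_V$, $\theta\in\R/2\pi\mathbb Z$. Let $d\ge1$ be the highest frequency in $T_\theta$. Then $S_\theta=\frac1d\sum_{j=1}^dT_{(\theta+2\pi j)/d}$ is a circle group in $\LL_V$ with frequencies exactly $0,\pm1$.

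Choose $w\ne0$ with $S_\theta w=\cos\theta\,w+\sin\theta\,S_{\pi/2}w$. Since $S_\pi w=-w$, we have $V(w)=V(-w)>0$, and we normalize $V(w)=1$. Thus $v-w\in\partial K$, and there is a functional $\ell$, nonnegative on $K$, with $\ell(v)=\ell(w)=1$. Write
\[
\ell(S_\theta x)=a(x)+\operatorname{Re}\big(e^{i\theta}z(x)\big),\qquad Q(x)=(a(x),z(x)).
\]
Then $a\ge|z|$ on $K$, $z(S_\theta x)=e^{i\theta}z(x)$, $Q(v)=(1,0)$, $a(w)=0$ and $\operatorname{Re}z(w)=1$. As $v-w\in K$ gives $|z(w)|\le1$, we get $z(w)=1$. The linear map $J(a,\rho e^{i\theta})=av+\rho S_\theta w$ therefore satisfies $QJ=I$. It sends the circular cone into $K$, since $v+S_\theta w=S_{\theta+\pi}(v-w)$. Hence $JQ$ is a circular retract.
\end{proof}

Until the proofs of the theorems, $V$ is an arbitrary gauge. We begin with a packing argument, related in spirit to the proof in \cite{LRW} that infinite snowflakes do not embed isometrically in finite dimension.

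\begin{lemma}\label{pack}
Let $y_1,\dots,y_N\ne0$ satisfy $\|y_j\|\le\|y_i\|$ and $\|y_i-y_j\|\ge\|y_i\|-\frac12\|y_j\|$ for $i<j$. Then $N\le5^n$.
\end{lemma}

\begin{proof}
Put $w_i=y_i/\|y_i\|$. From $\|y_i-y_j\|\le\|y_i\|-\|y_j\|+\|y_j\|\,\|w_i-w_j\|$ we get $\|w_i-w_j\|\ge\frac12$. Now compare volumes.
\end{proof}

\begin{lemma}\label{lip}
Let $x:\R\to\R^n$ be bounded and continuous, with $\|x(t)-x(s)\|=\rho(|t-s|)$. Then $\lim_{t\downarrow0}\rho(t)/t=\sup_{t>0}\rho(t)/t<\infty$.
\end{lemma}

\begin{proof}
The equality holds because $\rho$ is continuous and subadditive. Suppose the limit is infinite. For $\lambda>0$ there is then a least $t(\lambda)>0$ at which $\rho(t)\le\lambda t$. Equality holds there, and $t(\lambda)$ decreases to $0$ as $\lambda\to\infty$. Choose $\lambda_{i+1}\ge2\lambda_i$ so that $\rho(t_i)$ decreases, where $t_i=t(\lambda_i)$. For $i<j$,
\[
\rho(t_i-t_j)\ge\lambda_i(t_i-t_j)\ge\rho(t_i)-\tfrac12\rho(t_j).
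\]
The vectors $x(t_i)-x(0)$ contradict Lemma~\ref{pack}.
\end{proof}

We next recall a standard construction (compare \cite{DaS,LvG}). Let $\Sg$ be a commutative semigroup of $V$-nonexpansive self-maps of a closed set $X$, with a bounded orbit. By the Arzel\`a--Ascoli theorem, its closure $\bar\Sg$ under locally uniform convergence is a compact commutative semigroup. Therefore $G=\bigcap_{F\in\bar\Sg}F\bar\Sg$ is a compact abelian group, and $G=R\bar\Sg$, where $R$ is the identity of $G$. The map $R$ is a $V$-nonexpansive retraction of $X$ onto $M_0=R(X)$, and $G$ acts on $M_0$ preserving $V(x-y)$. We identify the orbit $Gx$ of $x\in M_0$ with the quotient of $G$ by the stabilizer of $x$.

\begin{lemma}\label{lie}
For $x\in M_0$, the group $\Gamma=Gx$ is a Lie group.
\end{lemma}

\begin{proof}
Put $\rho(\gamma)=\|\gamma x-x\|$ for $\gamma\in\Gamma$, and suppose $\Gamma$ is not a Lie group. Then the common kernel of finitely many characters is never trivial, since otherwise $\Gamma$ would embed in a torus. Characters separate points, so by compactness these kernels can be made arbitrarily small.

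Start with $H_1=\Gamma$. Given such a kernel $H_i$, choose $\gamma\in H_i$ with $\rho(\gamma)>0$, and a kernel $H_{i+1}\subset H_i$ on which $\rho\le\rho(\gamma)/2$. Let $\gamma_i$ minimize $\rho$ on $\gamma H_{i+1}$, so that $\rho(\gamma_i)\ge\rho(\gamma)/2$. For $j>i$ we have $\gamma_j\in H_{i+1}$. Hence $\rho(\gamma_j)\le\rho(\gamma_i)\le\rho(\gamma_i\gamma_j^{-1})$, and the vectors $\gamma_ix-x$ contradict Lemma~\ref{pack}.
\end{proof}

Rigidity enters through a linear estimate. For linear $L:\R^k\to\R^n$, let $\|L\|=\max_{|e|=1}\|Le\|$ and
\[
\Phi(L)=\int_{|e|=1}V(Le)\,de.
\]
This is a one-sided form of the energy density of Korevaar and Schoen \cite{KS}. It is convex, nonnegative and positively homogeneous.

\begin{lemma}\label{lin}
Let $V$ be rigid, $1\le k\le n$ and $\kappa>0$. There is a constant $c_1$ with the following property. Suppose that $L_0,L_1:\R^k\to\R^n$ are linear, with
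\[
V(L_0e)=V(L_1e),\qquad\kappa|e|\le\|L_0e\|\le|e|/\kappa\qquad(e\in\R^k).
\]
Let $\theta\in[\frac13,\frac23]$, $L_\theta=(1-\theta)L_0+\theta L_1$, and let $A\in\LL_V$ have rank at most $k$. Then
\[
\|A(L_1-L_0)\|\le c_1\big(\Phi(L_0)-\Phi(AL_\theta)\big).
\]
\end{lemma}

\begin{proof}
Write $Z=AL_\theta$, $W=A(L_1-L_0)$ and $\epsilon=\Phi(L_0)-\Phi(Z)$. We have
\begin{equation}\label{chain}
V(Ze)\le V(L_\theta e)\le V(L_0e),
\end{equation}
so $\epsilon\ge0$. If the lemma fails, there is a sequence of data, indexed by $j$, with $W_j\neq0$ and $\epsilon_j/\|W_j\|\to0$. In particular $\epsilon_j\to0$. Pass to a convergent subsequence and denote the limits without an index. Equality holds in \eqref{chain} for the limits, so $Z$ is injective.

For large $j$, the map $Z_j$ is also injective, and so has the same range as $A_j$. Thus $W_j=Z_jY_j$ for a $k\times k$ matrix $Y_j\ne0$, and $\epsilon_j/\|Y_j\|\to0$. Put $N_j(e)=V(Z_je)$. Since $A_jL_{0,j}=Z_j(I-\theta_jY_j)$ and $A_jL_{1,j}=Z_j(I+(1-\theta_j)Y_j)$, convexity gives, for almost every $e$,
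\begin{align*}
V(L_{0,j}e)&\ge\max\{N_j(e-\theta_jY_je),\,N_j(e+(1-\theta_j)Y_je)\}\\
&\ge N_j(e)+\tfrac13|\nabla N_j(e)\cdot Y_je|.
\end{align*}
We may assume $Y_j/\|Y_j\|\to Y\ne0$. The convex functions $N_j$ converge to $N=V\circ Z$, so their gradients converge boundedly almost everywhere. Integrating over the sphere and dividing by $\|Y_j\|$ gives $\nabla N(e)\cdot Ye=0$ almost everywhere. By Fubini's theorem and continuity, $N\circ e^{tY}=N$ for all $t\in\R$. The group $e^{tY}$ is therefore bounded, and $Y$ has a nonzero imaginary eigenvalue.

The maps $A$ and $Z$ have the same range, so $B_t=L_\theta e^{tY}Z^{-1}A$ is well defined. By equality in \eqref{chain},
\[
V(B_tx)=N(e^{tY}Z^{-1}Ax)=N(Z^{-1}Ax)=V(Ax)\le V(x).
\]
Thus $B_t\in\LL_V$. Since $B_tL_\theta=L_\theta e^{tY}$ and $L_\theta$ is injective, the eigenvalues of $e^{tY}$ are eigenvalues of $B_t$. For suitable $t$ this contradicts rigidity.
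\end{proof}

The next two statements concern the following situation.

\begin{quote}
(S)\quad $C\subset\R^n$ is compact and convex with nonempty interior, $R$ is a $V$-nonexpansive retraction of $C$ onto $M\subset C$, and $(g_t)_{t\in\R}$ is a continuous group of $V$-nonexpansive maps of $M$.
\end{quote}

\begin{lemma}\label{equi}
Assume (S), and let $\mathrm{Fix}\subset M$ be the set of points fixed by all $g_t$.
\begin{enumerate}
\item[(i)] For each $y\in M$ there is $p\in\mathrm{Fix}$ with $\|p-y\|\le\diam\{g_ty:t\in\R\}$.
\item[(ii)] For $p\in\mathrm{Fix}$ and $0<\lambda<1$, there is a $\lambda$-Lipschitz map $h:M\to M$ that commutes with all $g_t$ and satisfies $\|hx-x\|\le(1-\lambda)\|x-p\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be the diameter. The set $\{x\in C:\|x-g_ty\|\le d\text{ for all }t\}$ is compact and convex, contains $y$, and is invariant under $g_\tau R$. By Brouwer's theorem it contains a fixed point of $g_\tau$. Take $\tau=1/j!$ and a limit point as $j\to\infty$.

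(ii) The $\lambda$-Lipschitz maps $h:M\to C$ satisfying the stated inequality form a compact convex set, which contains $x\mapsto\lambda x+(1-\lambda)p$. This set is invariant under $h\mapsto g_{-\tau}Rhg_\tau$. By Schauder's theorem it contains a map into $M$ that commutes with $g_\tau$. Again take $\tau=1/j!$ and a limit point.
\end{proof}

We come to the central step. Where the motion is nontrivial, we compare two estimates for the gradient of the displacement $\|g_\tau x-x\|$. Rigidity makes it $o(\tau)$, while Lemma~\ref{equi} forces it to have order at least $\tau$. The argument was suggested in part by the rigidity of Busemann convex Finsler metrics \cite{IL}, but does not use that result.

\begin{proposition}\label{core}
Assume (S). If $V$ is rigid, then every $g_t$ is the identity.
\end{proposition}

\begin{proof}
Suppose not.

\emph{Step 1: the maximal rank.}
By Lemma~\ref{lip}, the speed
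\[
\sigma(x)=\sup_{\tau>0}\frac{\|g_\tau x-x\|}\tau=\lim_{\tau\downarrow0}\frac{\|g_\tau x-x\|}\tau
\]
is finite. It is lower semicontinuous and invariant under $g_t$. Baire's theorem, applied to the open set $\{\sigma>0\}$, gives a nonempty, invariant, relatively open set $U\subset M$ on which $0<\sigma\le\sigma_0$ for some constant $\sigma_0$.

Let $O=R^{-1}(U)\cap\inter C$, a nonempty open set. Let $k$ be the largest rank of $DR$ at a point of differentiability in $O$. At all such points $DR\in\LL_V$. If $k$ were $0$, then $R$ would be constant near each point of $U$. That point would be isolated in $M$, contradicting $\sigma>0$. So $k\ge1$.

We will twice use the following perturbation. Let $H$ be a Lipschitz map from a compact convex Euclidean domain into $R^{-1}(U)$. For $w\in\inter C$ and a sequence of small numbers $\eta_i\downarrow0$, the maps
\[
H_i=(1-\eta_i)H+\eta_iw
\]
take values in $O$. By the theorems of Rademacher and Fubini, we can choose $w$ so that $R$ is differentiable at $H_i(u)$ for all $i$ and almost every $u$. Then, almost everywhere,
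\begin{equation}\label{pert}
D(RH_i)=(1-\eta_i)A_i\,DH,\qquad A_i=DR(H_i)\in\LL_V,\quad\operatorname{rank}A_i\le k.
\end{equation}

\emph{Step 2: a minimizing disk.}
Let $\B$ be the closed unit ball of $\R^k$. Restrict $R$ to a small $k$-dimensional disk centered at a point where $DR$ has rank $k$, and rescale. This gives a Lipschitz map $\alpha:\B\to U$ and an affine map $\pi:\R^n\to\R^k$ with $|\pi\alpha(z)-z|\le\frac14$. If a Lipschitz map $\beta$ is uniformly close to $\alpha$, then $\pi\beta(\B)$ contains a ball, by Brouwer's theorem. By the area formula, $D\beta$ is then injective on a set of positive measure.

Let $\mathcal B$ be the compact set of maps $\B\to M$ whose Lipschitz constant is at most that of $\alpha$. As $\Phi$ is convex, $\En(\beta)=\int_\B\Phi(D\beta)$ is lower semicontinuous on $\mathcal B$. Let $\beta$ minimize $\En(\beta)+\mu\int_\B\|\beta-\alpha\|$. As $\mu\to\infty$, the minimizers tend to $\alpha$ in $L^1$, hence uniformly. Fix $\mu$ so large that $\beta(\B)\subset U$ and $D\beta$ is injective on a set of positive measure. Minimality gives
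\begin{equation}\label{min}
\En(\beta)-\En(\beta')\le\mu\int_\B\|\beta'-\beta\|\qquad(\beta'\in\mathcal B).
\end{equation}

Each $g_t$ preserves $V(x-y)$, so $V(D(g_t\beta')e)=V(D\beta'e)$ almost everywhere for $\beta'\in\mathcal B$. Hence $g_t\beta$ has all the properties just listed for $\beta$. Orbits are Lipschitz, so by Fubini's theorem we may replace $\beta$ by a suitable $g_t\beta$ and assume that
\begin{equation}\label{diff}
t\mapsto g_t\beta(z)\text{ is differentiable at }t=0\text{ for almost every }z.
\end{equation}
Fix $\kappa>0$ such that $\Omega=\{z:\kappa|e|\le\|D\beta(z)e\|\le|e|/\kappa\text{ for all }e\}$ has positive measure. For $\tau>0$ put
\[
\Delta=g_\tau\beta-\beta,\qquad\delta_\tau(z)=\|\Delta(z)\|.
\]

\emph{Step 3: we show that}
\begin{equation}\label{upper}
\int_\Omega|\nabla\delta_\tau|=o(\tau)\qquad(\tau\downarrow0).
\end{equation}
Fix a small $\tau$, and let $H(z,\theta)=\beta(z)+\theta\Delta(z)$ on $\B\times[0,1]$. Since $\|RH-\beta\|\le\sigma_0\tau$, the map $H$ takes values in $R^{-1}(U)$. Take $H_i,A_i$ as in \eqref{pert}, and put $L_0=D\beta$, $L_1=D(g_\tau\beta)$.

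For almost every $z$, the curve $\theta\mapsto RH_i(z,\theta)$ has velocity $(1-\eta_i)A_i\Delta$. Its endpoints tend to $\beta(z)$ and $g_\tau\beta(z)$, which are at distance $\delta_\tau(z)$. Since $\|A_i\Delta\|\le\delta_\tau$, it follows that $\|A_i\Delta\|\to\delta_\tau$ in $L^1(\B\times[0,1])$. After passing to a subsequence, the convergence holds almost everywhere.

At such a point $(z,\theta)$, let $A$ be any limit point of $A_i(z,\theta)$. Choose a functional $\ell$ of norm one with $\ell(A\Delta(z))=\delta_\tau(z)$. The function $\delta_\tau-\ell(A\Delta)$ is nonnegative on $\B$ and vanishes at $z$. If $z$ is an interior point where $\delta_\tau$, $\beta$ and $g_\tau\beta$ are differentiable, we get $D\delta_\tau(z)=\ell A(L_1-L_0)$. Thus, almost everywhere,
\begin{equation}\label{grad}
|\nabla\delta_\tau(z)|\le\liminf_i\|A_i(z,\theta)(L_1-L_0)\|.
\end{equation}

Now use $\beta'=g_{-\theta\tau}RH_i(\cdot,\theta)\in\mathcal B$ in \eqref{min}. For almost every $\theta$ we have $\En(\beta')=(1-\eta_i)\int_\B\Phi(A_iL_\theta)$. Since $R$ fixes $g_{\theta\tau}\beta$,
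\[
\|\beta'-\beta\|=\|RH_i-g_{\theta\tau}\beta\|\le\|H-g_{\theta\tau}\beta\|+\eta_i\diam C.
\]
Therefore
\[
\int_\B\big(\Phi(L_0)-\Phi(A_iL_\theta)\big)\le\mu\int_\B\|H-g_{\theta\tau}\beta\|+O(\eta_i).
\]
The integrand on the left is nonnegative by \eqref{chain}. Combining this inequality with \eqref{grad}, Lemma~\ref{lin} and Fatou's lemma yields
\[
\frac13\int_\Omega|\nabla\delta_\tau|\le c_1\mu\int_{1/3}^{2/3}\!\int_\B\big\|(1-\theta)\beta+\theta g_\tau\beta-g_{\theta\tau}\beta\big\|\,dz\,d\theta.
\]
The last integrand is at most $2\sigma_0\tau$, and by \eqref{diff} it is $o(\tau)$ almost everywhere. Dominated convergence proves \eqref{upper}.

\emph{Step 4: with $d=\diam C$, we show that}
\begin{equation}\label{lower}
\delta_\tau\le\frac{2d}\kappa\,|\nabla\delta_\tau|\qquad\text{almost everywhere on }\Omega.
\end{equation}
Let $z_0\in\Omega\cap\inter\B$ be a Lebesgue point of $D\beta$ at which $\beta$ and $\delta_\tau$ are differentiable. Put $x_0=\beta(z_0)$ and $L=D\beta(z_0)$, and let $\Pi$ be a linear left inverse of $L$. For small $\varepsilon>0$, take $h$ from Lemma~\ref{equi} with $\lambda=1-\varepsilon$, so that $\|hx-x\|\le\varepsilon d$. Let $\B_\varepsilon$ be the closed ball of radius $2\varepsilon d/\kappa$ about $z_0$.

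Fix $0<\rho<d/2$. We claim that, for all small $\varepsilon$, the set $h\beta(\B_\varepsilon)$ comes within $\rho\varepsilon$ of $x_0$. Choose a smooth $\chi\ge0$ supported in $\{\|y\|<\rho\}$ with $\chi(0)>0$, and consider the $k$-form
\[
\zeta=\chi\big((y-x_0)/\varepsilon\big)\,\Pi^*(dz_1\wedge\dots\wedge dz_k)
\]
on $\R^n$. On $\B_\varepsilon\times[0,1]$ let $H=(1-\theta)\beta+\theta h\beta$. Then $\|RH-\beta\|\le\varepsilon d$, so $H$ takes values in $R^{-1}(U)$. On $\partial\B_\varepsilon\times[0,1]$ we have $\|RH-x_0\|\ge\varepsilon d-o(\varepsilon)$.

Take $H_i$ as in \eqref{pert}. For large $i$, the map $RH_i$ sends this lateral boundary outside the support of $\zeta$. Its derivative has rank at most $k$, so the $(k+1)$-form $(RH_i)^*d\zeta$ vanishes almost everywhere. By Stokes' theorem for Lipschitz maps, $(RH_i)^*\zeta$ has the same integral over $\theta=0$ as over $\theta=1$. Jacobian minors are weakly continuous under uniform convergence with bounded Lipschitz constants. Letting $i\to\infty$, we obtain
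\[
\int_{\B_\varepsilon}(h\beta)^*\zeta=\int_{\B_\varepsilon}\beta^*\zeta
=\varepsilon^k\Big(\int_{|e|\le2d/\kappa}\chi(Le)\,de+o(1)\Big)>0,
\]
where the second equality uses the choice of $z_0$. This proves the claim.

Choose $z\in\B_\varepsilon$ with $\|h\beta(z)-x_0\|\le\rho\varepsilon$. The function $x\mapsto\|g_\tau x-x\|$ is $2$-Lipschitz, and $h$ commutes with $g_\tau$. Hence
\begin{align*}
\delta_\tau(z_0)&\le(1-\varepsilon)\delta_\tau(z)+2\rho\varepsilon\\
&\le(1-\varepsilon)\delta_\tau(z_0)+\frac{2\varepsilon d}\kappa|\nabla\delta_\tau(z_0)|+2\rho\varepsilon+o(\varepsilon).
\end{align*}
Rearrange, divide by $\varepsilon$, and let $\varepsilon\to0$ and then $\rho\to0$. This gives \eqref{lower}.

Finally, \eqref{upper} and \eqref{lower} imply $\int_\Omega\delta_\tau/\tau\to0$. But $\delta_\tau/\tau\to\sigma\circ\beta>0$ on $\Omega$, which contradicts Fatou's lemma.
\end{proof}

\begin{corollary}\label{finite}
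Let $V$ be rigid and let $X$ be closed and convex with nonempty interior. For any semigroup $\Sg$ as above, every orbit $Gx$ with $x\in M_0$ is finite.
\end{corollary}

\begin{proof}
For large $\rho$, the compact convex set
\begin{equation}\label{Cset}
C=\{y\in X:\|y-gx\|\le\rho\text{ for all }g\in G\}
\end{equation}
contains $x$ and has nonempty interior. It is invariant under $G$, since $\|g'y-gx\|\le\|y-g'^{-1}gx\|$. Thus (S) holds with $M=M_0\cap C$ for any one-parameter subgroup of $G$.

If $Gx$ is infinite, it has a nontrivial one-parameter subgroup by Lemma~\ref{lie}. This lifts to $G$ by Pontryagin duality, because a homomorphism into $\R$ extends from a subgroup of $\widehat G$ to all of $\widehat G$. The lift contradicts Proposition~\ref{core}.
\end{proof}

We can now prove the theorems. Let $V$ be the gauge of $(K,v)$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let the solution through $\xi$ be bounded modulo $v$. Replacing $\xi$ by $\varphi_1(\xi)$, we may assume it is continuous at $t=0$. The functions $a(t)=V(\varphi_t(\xi)-\xi)$ and $b(t)=V(\xi-\varphi_t(\xi))$ are subadditive. Their sum is bounded, since $V(x)+V(-x)$ is a seminorm vanishing on $v$. By Fekete's lemma there is $r\in\R$ with $\inf a(t)/t=r$ and $\inf b(t)/t=-r$. So $a(t)-rt$ and $b(t)+rt$ are nonnegative with bounded sum. This says that the admissible semiflow $\psi_t=\varphi_t-rtv$ has a bounded solution.

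Form $G$ and $R$ from $\Sg=\{\psi_t:t\ge1\}$. Since $R\in\psi_t\bar\Sg$ for every $t\ge1$, we have $R=\lim\psi_{t_j}$ for some $t_j\to\infty$. For any $\xi\in X$, the distance $\|\psi_t(\xi)-\psi_t(R\xi)\|$ is nonincreasing and tends to $0$ along $t_j$. Hence it tends to $0$.

The maps $g_t=\psi_tR$, $t>0$, extend to a continuous homomorphism $\R\to G$ with dense image. By Lemma~\ref{lie}, the connected group $G(R\xi)$ is a torus, on which $g_t$ is a dense linear flow. This is the first assertion.

Under strong monotonicity, $V(\psi_tx-\psi_ty)<V(x-y)$ for $t>0$ whenever $x-y\notin\R v$, as observed in \cite{AS}. So $M_0$ is a single line parallel to $v$. On it the $g_t$ form a bounded group of translations, which must be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assume (a), so that $V$ is rigid by Lemma~\ref{circ}. By Corollary~\ref{finite}, the torus in the preceding proof is a point, which gives (b). In discrete time, the same argument produces $r$ and $R$ such that the orbit of $\xi$ under $F-rv$ is asymptotic to that of $R\xi$. The latter lies in the finite set $G(R\xi)$ and is periodic, which gives (c). If (a) fails, the semiflow $\varphi_t=A_t$ $(t>0)$ of \eqref{rot} violates (b), and the map $A_1$ violates (c).

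It remains to prove \eqref{rate}. We first claim that there is $b\ge1$ such that every continuous $V$-nonexpansive semiflow $\psi$ on $\R^n$ satisfies
\begin{equation}\label{noreturn}
\|\psi_s\xi-\xi\|\le b\,\|\psi_t\xi-\xi\|\qquad(0\le s\le t).
\end{equation}
Otherwise, translating and rescaling space and time, we find semiflows $\psi^j$ with $\max_{0\le s\le1}\|\psi^j_s0\|=1$ and $\epsilon_j=\|\psi^j_10\|\to0$. Then $\|\psi^j_{s+1}0-\psi^j_s0\|\le\epsilon_j$ for all $s\ge0$.

Fix a free ultrafilter, and let $\Sg$ consist of the pointwise ultralimits of $\psi^j_{s_j}$ over all bounded sequences $s_j\ge0$. This is a commutative semigroup of $V$-nonexpansive maps. The orbit of $0$ lies in the unit ball and contains a point of norm one. Every $F\in\Sg$ has roots of all orders in $\Sg$. There is also $F'\in\Sg$ with $F'F0=0$, obtained by completing the times $s_j$ to a fixed integer.

Both properties pass to $\bar\Sg$ by compactness. The first shows that $G=R\bar\Sg$ is divisible. The second, applied to $F=R$, shows that $0\in M_0$. By Corollary~\ref{finite}, $G0$ is a finite divisible group, hence trivial. Then $F0=FR0=0$ for all $F\in\Sg$, a contradiction. This proves \eqref{noreturn}.

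Now let $\psi_t=\varphi_t-rtv$ and fix $t>0$. For $0\le s\le t$, put $y(s)=\psi_{t-s}\xi$ and $\rho(s)=\|y(s)-y(0)\|$. Nonexpansiveness of $\psi_{s'}$ and \eqref{noreturn} give, respectively,
\[
\|y(s)-y(s')\|\ge\rho(s-s'),\qquad\rho(s')\le(b+1)\rho(s)\qquad(s'\le s).
\]
We must bound $\sigma=\lim_{s\downarrow0}\rho(s)/s=\|f(\varphi_t(\xi))-rv\|$. If $\rho(t)=0$, then $\sigma=0$. Otherwise let $\lambda_i=(2b+2)^i\rho(t)/t$ for $i\ge0$. For each $i$ with $\lambda_i<\sigma$, let $s_i$ be the least $s>0$ with $\rho(s)\le\lambda_is$, and put $y_i=y(s_i)-y(0)$. Then $\|y_i\|=\lambda_is_i$, the $s_i$ decrease, and for $i<j$,
\[
\|y_j\|\le(b+1)\|y_i\|,\qquad\|y_i-y_j\|\ge\lambda_i(s_i-s_j)\ge\|y_i\|-\frac{\|y_j\|}{2b+2}.
\]

A subsequence with nonincreasing norms has at most $5^n$ terms, by Lemma~\ref{pack}. A subsequence with increasing norms, starting at $y_i$, lies in the ball of radius $(b+1)\|y_i\|$ and is $\frac12\|y_i\|$-separated. It therefore has at most $(4b+5)^n$ terms. By the Erd\H os--Szekeres theorem, the number of indices is at most $N=\lceil5^n(4b+5)^n\rceil$. Hence $\sigma\le(2b+2)^N\rho(t)/t$, which gives \eqref{rate}.
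\end{proof}

For $n\ge2$ the order $1/t$ cannot be improved uniformly in $f$. To see this, take $f(x)=\varepsilon(\ell(x)v-x)$, where $\ell\ge0$ on $K$ and $\ell(v)=1$, and put $r=0$, $t=1/\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Keep the notation of the proof of Theorem~\ref{T1}. Some $x\in M_0$ is not fixed by $(g_t)$. Define $C$ by \eqref{Cset}, so that (S) holds with $M=M_0\cap C$. Let $p$ be a point of $\mathrm{Fix}$ nearest to $x$. Then $f(p)=rv$.

Take $h_\lambda$ from Lemma~\ref{equi}(ii), and set $u_\lambda=(h_\lambda-p)/\lambda$. These maps are $1$-Lipschitz and vanish at $p$, so they converge uniformly on $M$ to some $u$ along a sequence $\lambda\to0$. The distance from $h_\lambda x$ to $\mathrm{Fix}$ is at least $\lambda\|x-p\|$. By Lemma~\ref{equi}(i), the curve $y_\lambda(t)=u_\lambda(g_tx)=(g_th_\lambda x-p)/\lambda$ thus has diameter at least $\|x-p\|$. It satisfies
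\[
\dot y_\lambda=\big(f(p+\lambda y_\lambda)-f(p)\big)/\lambda.
\]
So $u(g_tx)$ is a bounded nonconstant solution of $\dot y=By$ on $\R$, where $B=Df(p)$. Hence $B$ has a nonzero imaginary eigenvalue.

For $a\in X-p$ we have $(\psi_t(p+\varepsilon a)-p)/\varepsilon\to e^{tB}a$ as $\varepsilon\downarrow0$. Differences of such vectors fill a neighborhood of $0$, so $e^{tB}\in\LL_V$ for $t\geq0$. Thus $\dot y=By$ is an admissible linear system with a periodic solution that is not constant modulo $v$. This proves the last assertion.
\end{proof}

\section{An Application to Nonexpansive Dynamics}\label{app}

A \emph{$1$-complemented Euclidean plane} in a normed space is a two-dimensional subspace whose unit ball is an ellipse and which is the range of a linear projection of norm one. For strictly convex spaces, the assertion about maps below is the theorem of Lemmens and van Gaans \cite{LvG}.

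\begin{corollary}\label{norm}
For a finite-dimensional real normed space $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Y$ has no $1$-complemented Euclidean plane.
\item[(ii)] Every bounded orbit of every nonexpansive self-map of a closed convex subset of $Y$ with nonempty interior converges to a periodic orbit.
\end{enumerate}
In this case, every bounded solution of a nonexpansive semiflow on such a set converges to an equilibrium.
\end{corollary}

\begin{proof}
Order $\R\times Y$ by $K=\{(a,y):a\ge\|y\|\}$, and let $v=(1,0)$. If $T$ is nonexpansive, then $(a,y)\mapsto(a,Ty)$ is admissible, and a bounded orbit forces $r=0$.

A circular retract has range $\R\times E_0$, where the unit ball of $E_0$ is an ellipse. It has the form $P(a,y)=(a+\ell(y),P_0y)$, with $P_0$ a projection onto $E_0$. Positivity at $(\|y\|,\pm y)$ gives $\|P_0y\|\le\|y\|\pm\ell(y)$, so $P_0$ has norm one. Thus (i) implies condition (a) of Theorem~\ref{T2}, which yields (ii) and the last assertion. If (i) fails, the projection followed by an irrational rotation violates (ii).
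\end{proof}

By the same lifting, Theorem~\ref{T1} shows that the limit set of a bounded solution of a nonexpansive semiflow is a torus, for every norm and every closed state space. This removes strict convexity and smoothness from the corresponding conclusion of \cite{DS}.

As an illustration, consider a norm of the form
\[
\|y\|=\max_{1\le j\le N}\|L_jy\|_{p_j},
\]
where the $L_j$ are matrices and no $p_j\in[1,\infty)$ is an even integer. In general such a norm is neither polyhedral nor strictly convex. Suppose it had a Euclidean plane. On some interval of slopes $s$, a single index would attain the maximum and no coordinate would change sign. This would give an identity
\[
(1+s^2)^{p/2}=\sum_\nu(a_\nu+b_\nu s)^p
\]
with real coefficients and positive bases. The right side extends holomorphically to the upper half-plane, while the left side has a branch point at $s=i$. So no such plane exists, and Corollary~\ref{norm} applies. Theorem~\ref{T2} likewise applies to all admissible systems for the cone $\{(a,y):a\ge\|y\|\}$ with $v=(1,0)$.

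\section{Remarks on Duality and Possible Extensions}

Angeli and Sontag view their result as dual to Mierczy\'nski's theorem on cooperative systems with an increasing first integral \cite{Mi}, which was extended to strongly monotone systems for general cones in \cite{BA}. For linear first integrals, our criterion dualizes as well. Let $K^*$ be the dual cone and let $\ell_0\in\inter K^*$.

\begin{corollary}
Suppose that $(K^*,\ell_0)$ has no circular retract. Let $\dot x=f(x)$ be a locally Lipschitz, forward complete, $K$-monotone system on a closed convex set with nonempty interior, and assume $\ell_0(f)\equiv0$. Then every bounded solution converges to an equilibrium.
\end{corollary}

\begin{proof}
Let $W$ be the support function of the order interval $[\ell_0,2\ell_0]$ of $K^*$. This is a gauge. A matrix $A$ lies in $\LL_W$ exactly when its transpose $A'$ preserves the interval, that is, when $A'\ell_0=\ell_0$ and $A'K^*\subset K^*$. By Lemma~\ref{circ}, $W$ is rigid. Monotonicity and conservation give $D\varphi_t\in\LL_W$ almost everywhere, so $\varphi_t$ is $W$-nonexpansive by convexity of the domain. As in the proof of Theorem~\ref{T1}, each bounded solution is asymptotic to a connected orbit $Gx$. This orbit is a point by Corollary~\ref{finite}.
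\end{proof}

Theorem~\ref{T2}(c), applied to the period map, also covers periodically forced systems. Under (a), on a convex state space with interior, their solutions that are bounded modulo $v$ converge modulo $v$ to periodic solutions whose period is a multiple of the forcing period.

Some questions remain. The semiflow \eqref{rot}, which shows that (a) is necessary for (b), jumps at $t=0$ when $n>3$. We do not claim that every circular retract is realized by a differential equation. For differentiable vector fields the exact criterion is that of Theorem~\ref{T3}. For merely Lipschitz fields, we leave open the case of a pair $(K,v)$ that has a circular retract but no oscillating linear system. We have proved \eqref{rate} only for $X=\R^n$. Finally, we have not determined the largest possible number $m$ of frequencies in Theorem~\ref{T1}; for convex $X$ with interior, it is natural to ask whether linear examples attain it.

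\end{document}
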